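\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Structure equations, martingale problems and uniqueness in law:\\
$C^1$ versus Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
This paper studies uniqueness in law for \'Emery's structure equation
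$d[X]_t=dt+f(X_{t-})\,dX_t$, whose solutions were constructed by Meyer in 1989
for every continuous $f$. We prove that uniqueness, and with it the predictable
representation property, holds for every $f$ of class $C^1$, whatever its set of
zeros. More generally, it holds for every locally Lipschitz $f$ such that only
countably many zeros can be crossed by arbitrarily small jumps. On the other
hand, we construct a Lipschitz coefficient for which uniqueness fails from every
starting point. The construction rests on an explicit solution of the
deterministic problem that Laachir and Russo associate with a backward equation
driven by a c\`adl\`ag martingale.

\medskip
MSC Classification 2020: 60G44; 60J76; 60H10; 60J25; 91G20.

\section{Introduction}

A market in which the price jumps is usually incomplete: any hedging strategy
leaves a residual risk, represented by a martingale orthogonal to the price.
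The exceptions occur when the size of the next possible jump is known in
advance. Suppose that the price $X$ is a martingale with $\langle X\rangle_t=t$,
and that the size of its jumps is a function $f$ of the current state. Then $X$
solves the {\bf structure equation}
\begin{equation}\label{SE}
[X]_t=t+\int_0^t f(X_{s-})\,dX_s,\qquad X_0=x,
\end{equation}
introduced by \'Emery \cite{Em}. The choice $f=0$ gives Brownian motion, a
nonzero constant gives a compensated Poisson process, and $f(x)=\beta x$ gives
the Az\'ema martingales. Dritschel and Protter \cite{DP} used the latter to build
complete markets with discontinuous prices. Every solution of \eqref{SE} defines
a complete market, that is, has the predictable representation property, exactly
when \eqref{SE} has a unique solution in law.

Meyer \cite{Me} proved that a solution exists whenever $f$ is continuous. The
problem left open by \cite{Em,Me} is uniqueness. It is elementary when $f$ has no
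zero. It was proved for affine $f$ in \cite{Em}, and by Phan \cite{Ph} when $f$
is linear on each half-line. Attal and Belton \cite{AB} treated a class of affine
coefficients depending on time. Structure equations are also the subject of
Taviot's thesis \cite{Ta}, which we have not been able to consult. Continuity of
$f$ is not sufficient, for the simple reason recalled in Remark \ref{RHolder}.
The natural question is therefore whether there is a Cauchy--Lipschitz theorem
for \eqref{SE}. To our knowledge, the answer was not known even for general
smooth $f$.

The difficulty is located at the zeros of $f$. Away from them, $X$ has drift
$-1/f$ and jumps at rate $1/f^2$; on them it moves like a Brownian motion. Thus
the characteristics are singular at each zero, however smooth $f$ is. The symbol
of the generator is as smooth as $f$, but Kallsen and Kr\"uhner \cite{KK} showed
that even an analytic symbol need not determine the law of a jump process.

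Our starting point is the formalism of Laachir and Russo \cite{LR}. With the
operator $\ga$ of a martingale problem they associate
\[
\widetilde\ga(u)=\ga(u\cdot id)-u\,\ga(id)-id\,\ga(u),
\]
which plays the role of a derivative. A backward equation with driver $h$ is then
replaced by a deterministic system for two functions, the value $u$ and the
hedge $\zeta$:
\begin{equation}\label{DP}
\ga(u)=-h,\qquad \widetilde\ga(u)=\zeta\,\widetilde\ga(id).
\end{equation}
In \cite{LR} the forward process is given, and its uniqueness is not studied.
Here we use \eqref{DP} in the opposite direction, to compute occupation times of
the forward process. For \eqref{SE}, at the points where $f\neq0$, the system
becomes
\begin{equation}\label{MV}
u'(x)=\zeta(x)+f(x)h(x),\qquad \zeta(x)=\int_0^1u'(x+\theta f(x))\,d\theta .
\end{equation}
So, where $h=0$, the derivative $u'$ is harmonic for an auxiliary Markov chain,
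which moves from $x$ to a uniform point between $x$ and $x+f(x)$. When $f\ge0$,
this chain is monotone and can be steered by the choice of $f$.

We say that a zero $z$ of $f$ is {\bf crossed} if there are points $x$
arbitrarily close to $z$ such that $z$ lies strictly between $x$ and $x+f(x)$.
We establish two results.
\begin{enumerate}[label=\arabic*)]
\item If $f$ is locally Lipschitz and has at most countably many crossed zeros,
then \eqref{SE} has a unique solution in law (Theorem \ref{TU}). This covers
every $C^1$ function, every difference of convex functions, and every locally
Lipschitz function with countably many zeros.
\item There is a nonnegative, compactly supported, Lipschitz function $f$ for
which uniqueness fails for every $x$ (Theorem \ref{TN}). Its set of crossed
zeros can be given arbitrarily small Hausdorff dimension.
\end{enumerate}

Although the state space is the line and $f$ is Lipschitz, this resembles the
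theory of multidimensional diffusions with measurable coefficients. There,
isolated and countable singular sets are removable \cite{BP,CEF,Kr,Sa}, whereas
uniqueness fails in general in dimension at least three \cite{Na}. From that
theory we borrow the plan of removing a singular point by a Harnack inequality
and a decomposition into excursions, as well as the growth argument of Krylov and
Safonov \cite{KS}. The estimates have to be proved anew, since our operator is
not elliptic. The counterexample uses the amplification of reliability by
iterated Boolean formulas, due to Moore and Shannon \cite{MS}; the particular
formula is the one used by Valiant \cite{Va}.

Section \ref{S2} presents \eqref{SE} as a martingale problem and localizes the
question. Section \ref{S3} proves the uniqueness theorem. In Section \ref{S4} we
solve \eqref{DP} for a class of piecewise linear coefficients and deduce the
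counterexample. The Harnack inequality is proved in Appendix \ref{SA}.

\section{The structure equation as a martingale problem}\label{S2}

\subsection{General considerations}

Throughout, $f:\R\to\R$ is continuous. A {\bf solution} is a c\`adl\`ag
martingale satisfying \eqref{SE}. We identify it with its law on the Skorokhod
space.

\begin{notation}
We write $\psi(x)=x+f(x)$ and $B(z,r)=(z-r,z+r)$. For an open set $U$ we put
$\tau_U=\inf\{t\ge0:X_t\notin U\}$. For $u\in C^2$ we set
\[
\ga(u)(x)=\int_0^1(1-\theta)\,u''(x+\theta f(x))\,d\theta .
\]
\end{notation}

On $\{f=0\}$ we have $\ga(u)=u''/2$. On $\{f\neq0\}$ we have
\begin{equation}\label{Ea}
\ga(u)=\frac{u\circ\psi-u-fu'}{f^2},\qquad
\widetilde\ga(u)=\frac{u\circ\psi-u}{f},\qquad \widetilde\ga(id)=1 .
\end{equation}
These expressions make sense for $u\in C^1$, and they turn \eqref{DP} into
\eqref{MV}. We collect some standard facts.

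\begin{proposition}\label{PS}\
\begin{enumerate}[label=\arabic*)]
\item A solution is square integrable and quasi-left continuous, with
\[
\langle X\rangle_t=t,\qquad \langle X^c\rangle_t=\int_0^t1_{\{f(X_s)=0\}}\,ds .
\]
It jumps only from points $y$ with $f(y)\neq0$, to $\psi(y)$, at rate
$f(y)^{-2}$. In $\{f\ne0\}$ it follows $\dot y=-1/f(y)$ between jumps.
\item A c\`adl\`ag process starting from $x$ is a solution if and only if
$\varphi(X)-\int_0^\cdot\ga(\varphi)(X_s)\,ds$ is a martingale for every
$\varphi\in C_c^\infty$.
\item For every $x$ there is a solution. If $f_n\to f$ locally uniformly and
$x_n\to x$, any sequence of solutions for $(f_n,x_n)$ is tight, and its limit
points are solutions for $(f,x)$.
\item A solution can be chosen as a Borel function of $x$. Conditionally on the
past at a finite stopping time $\sigma$, the process $X_{\sigma+\cdot}$ is
a.s.\ a solution starting from $X_\sigma$.
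\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{SE} says that $[X]_t-t$ is a local martingale, so
$\langle X\rangle_t=t$. Taking jumps and continuous martingale parts in
\eqref{SE} gives $(\Delta X)^2=f(X_-)\Delta X$ and $\int f(X_-)\,dX^c=0$. Thus
$X^c$ is carried by $\{f(X_-)=0\}$ and the purely discontinuous part by its
complement. This yields 1).

The direct implication in 2) is It\^o's formula. Conversely, a solution of the
martingale problem has the characteristics described in 1), by
\cite[Theorem II.2.42]{JS}. It is then a martingale with $\langle X\rangle_t=t$.
Moreover $[X]_t-t$ and $\int f(X_-)\,dX$ are purely discontinuous local
martingales with the same jumps, hence they coincide.

Existence is Meyer's theorem \cite{Me}. Tightness follows from Aldous' criterion,
since $\langle X\rangle_t=t$. Limit points are identified by 2), because
$\ga(\varphi)(x)$ is a bounded continuous function of $(x,f(x))$. Item 4) consists
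of the usual selection and conditioning properties of martingale problems with
this compactness; see \cite[Chapters 6 and 12]{SV} and \cite[Chapter 4]{EK}.
\end{proof}

We will often use three consequences.
\begin{itemize}
\item If $U$ is bounded, $X$ is bounded on $[0,\tau_U]$, and
$\E\tau_U=\E(X_{\tau_U}-x)^2$ is bounded uniformly in $x\in U$.
\item While it drifts, $X$ jumps at rate $1/|f|$ per unit of length travelled.
\item If $f(z)=0$, then $X_{t-}=z$ implies $X_t=z$. Moreover $X$ spends zero time
at $z$, by the occupation formula applied to $\langle X^c\rangle$.
\end{itemize}

\subsection{Regular and singular points}

\begin{definition}
A bounded open set $U$ is a {\bf uniqueness set} if, for each $x\in U$, the law of
$X_{\cdot\wedge\tau_U}$ is the same for all solutions starting from $x$. A point is
{\bf regular} if it belongs to a uniqueness set. The set of all other points is
denoted by $\Sigma$.
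\end{definition}

The set $\Sigma$ is closed. By item 1) of Proposition \ref{PS}, it is contained in
$\{f=0\}$.

\begin{lemma}\label{LLoc}
A bounded open set $U$ is a uniqueness set in each of the following cases.
\begin{enumerate}[label=\arabic*)]
\item For each $x\in U$, the occupation measure
$\mu_x(h)=\E\int_0^{\tau_U}h(X_t)\,dt$ does not depend on the solution.
\item $U\cap\Sigma=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The formula $\Gamma h(x)=\mu_x(h)$ defines a bounded operator on bounded Borel
functions on $U$. Fix a solution starting from $x$ and set
$R_\gamma h=\E\int_0^{\tau_U}e^{-\gamma t}h(X_t)\,dt$. Conditioning at time $t$ gives
$R_\gamma h=\Gamma h(x)-\gamma R_\gamma\Gamma h$. Hence
$R_\gamma h=\sum_{k\ge0}(-\gamma)^k\Gamma^{k+1}h(x)$ for small $\gamma>0$. This
determines $\E[h(X_t);\,t<\tau_U]$ for a.e.\ $t$. Taking $h=\ga(\varphi)$ determines
the law of $X_{t\wedge\tau_U}$ for all $t$. Successive conditioning gives the
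finite-dimensional distributions.

2) Suppose first that $\overline U\cap\Sigma=\emptyset$. An open subset of a
uniqueness set is a uniqueness set. So there is $\delta>0$ such that $B(y,\delta)$
is one for every $y\in\overline U$. Cut the path each time it has moved by at least
$\delta$ since the previous cut. The conditional law of each piece starting in $U$
is determined, and the cutting times tend to infinity. Hence $U$ is a uniqueness
set. In general, exhaust $U$ by open sets $U_n$ with $\overline U_n\subset U_{n+1}$.
Quasi-left continuity gives $\tau_{U_n}\uparrow\tau_U$ and
$X_{t\wedge\tau_{U_n}}\to X_{t\wedge\tau_U}$ a.s.
\end{proof}

\subsection{Excursions from a zero}\label{SExc}

Let $z$ be a zero of $f$ in a bounded open interval $U$, and put $\tau=\tau_U$.
Suppose that $f$ is Lipschitz near $z$ with constant $\Lambda\ge1$, and put
$K=\Lambda+1$. Then $|\psi(y)-z|\le K|y-z|$ near $z$.

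Fix a solution starting from $x\in U$, and a small $r>0$. Set $\theta_0=0$ and
\[
\sigma_k=\inf\{t\ge\theta_{k-1}:X_t=z\},\qquad
\theta_k=\inf\{t\ge\sigma_k:|X_t-z|\ge r\},\qquad k\ge1 .
\]
These times tend to infinity, and $\sigma_k<\tau$ implies $\theta_k<\tau$. We define
\[
\pi_r^z(dy)=\sum_{k\ge1}\Prob(X_{\theta_k}\in dy,\ \sigma_k<\tau).
\]

\begin{lemma}\label{LExc}
The measure $\pi_r^z$ is finite and carried by $\{r\le|y-z|\le Kr\}$. It is centered
at $z$, meaning that $\int(y-z)\,\pi^z_r(dy)=0$. Moreover
\begin{equation}\label{ETan}
\int|y-z|\,\pi_r^z(dy)\le \E|X_\tau-z|-|x-z|,
\end{equation}
with equality if $X$ cannot jump across $z$ during $[0,\tau]$.
\end{lemma}

\begin{proof}
Decompose the increment of the bounded submartingale $|X_{\cdot\wedge\tau}-z|$ along
the times $\sigma_k,\theta_k$. The intervals $[\sigma_k,\theta_k]$ contribute the
left-hand side of \eqref{ETan}. The other intervals have nonnegative expected
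contributions. These vanish if $X$ cannot jump across $z$, since $X-z$ then keeps
its sign on each of them. The statement on the support is clear, and finiteness
follows from \eqref{ETan}. Each term of $\pi_r^z$ is centered by optional stopping.
\end{proof}

\section{The deterministic problem and uniqueness in law}\label{S3}

In this section $f$ is locally Lipschitz. Off $\Sigma$, the equation $\ga(u)=-h$ has
a probabilistic solution which is the same for all solutions of \eqref{SE}. We
show that its behavior near a zero determines how $X$ leaves that zero.

\subsection{Harmonic functions near a zero}

\begin{definition}
A locally bounded Borel function $u:\R\to\R$ is {\bf harmonic} in a bounded open
set $G$ if $u(x)=\E u(X_\sigma)$ for every $x\in G$, every solution starting from
$x$ and every stopping time $\sigma\le\tau_G$.
\end{definition}

Affine functions are harmonic. The following Harnack inequality compares points
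on the same side of a zero, and only in the outward direction.

\begin{proposition}\label{PH}
For each $\Lambda\ge1$ there is $C>2K^2$, where $K=\Lambda+1$, with the following
property. Suppose that $f(0)=0$ and that $f$ is $\Lambda$-Lipschitz on $B(0,Cr)$. Let
$u$ be nonnegative on $B(0,Cr)$ and harmonic in $B(0,Cr)\setminus\{0\}$. Then
\[
u(y)\le Cu(x)\quad\text{and}\quad u(-y)\le Cu(-x),
\qquad x\in[r,Kr],\ y\in[2Kr,2K^2r].
\]
\end{proposition}

Its proof is given in Appendix \ref{SA}. The two sides of a zero need not
communicate, so the quotient of two positive harmonic functions may have no
limit there. A limit does exist once both are integrated against centered
measures.

\begin{proposition}\label{PR}
Let $f(z)=0$. Let $v,w\ge0$ be harmonic in a punctured neighborhood of $z$, with
$v(z)=w(z)=0$ and $w(y)\ge c_0|y-z|$ near $z$ for some $c_0>0$. Then there is
$\lambda\ge0$ with the following property. For every $\varepsilon>0$ there is
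$\rho>0$ such that
\[
|\pi(v)-\lambda\pi(w)|\le\varepsilon\,\pi(w)
\]
for every finite positive measure $\pi$ carried by $B(z,\rho)$ and centered at $z$.
\end{proposition}

\begin{proof}
Take $z=0$ and write $A_r=\{r\le|y|\le Kr\}$; all radii below are small. A solution
leaves $B(0,r)\setminus\{0\}$ at a point of $A_r\cup\{0\}$. So if $u$ is a linear
combination of $v$, $w$ and $id$, we have the maximum principle
\begin{equation}\label{EMax}
0\wedge\inf_{A_r}u\le u\le0\vee\sup_{A_r}u\quad\text{on }B(0,r).
\end{equation}

Call a pair $(\alpha,\beta)$ admissible at radius $r$ if there are
$\kappa_1,\kappa_2\in\R$ such that
\[
u_1=v-\alpha w+\kappa_1\,id\ge0,\qquad u_2=\beta w-v+\kappa_2\,id\ge0
\quad\text{on }B(0,r).
\]
In that case
\begin{equation}\label{ESym}
(u_1+u_2)(y)+(u_1+u_2)(-y)=(\beta-\alpha)\big(w(y)+w(-y)\big),
\end{equation}
so that $\alpha\le\beta$. On a fixed annulus, $v$ is bounded and $w$ is bounded away
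from zero. By \eqref{EMax}, some pair $(0,\beta_0)$ is admissible at some radius.

Let $(\alpha,\beta)$ be admissible at radius $Cr$. Denote by $m_1,m_2,W$ the suprema
of $u_1,u_2,w$ on $B(0,2Kr)$. By \eqref{EMax}, $\sup_{A_{2Kr}}u_1\ge m_1$. By
Proposition \ref{PH}, $u_1\ge m_1/C$ on at least one of the two halves of $A_r$.
Consequently, for a suitable choice of sign,
\[
u_1\pm\frac{m_1}{2CKr}\,id\ \ge\ \frac{m_1}{2CK}\ \ge\ \frac{m_1}{2CKW}\,w
\quad\text{on all of }A_r .
\]
The inequality between the first and last terms extends to $B(0,r)$ by
\eqref{EMax}. The same argument applies to $u_2$. Hence
\[
\Big(\alpha+\frac{m_1}{2CKW},\ \beta-\frac{m_2}{2CKW}\Big)
\]
is admissible at radius $r$. By \eqref{ESym}, $m_1+m_2\ge(\beta-\alpha)W/2$. So the
length of $[\alpha,\beta]$ has been multiplied by at most $1-1/(4CK)$.

Iterating, we obtain nested intervals which shrink to a point $\lambda$. If
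$(\alpha,\beta)$ is admissible at radius $\rho$ and $\pi$ is centered and carried by
$B(0,\rho)$, then $\alpha\pi(w)\le\pi(v)\le\beta\pi(w)$. The result follows.
\end{proof}

\subsection{Removing the singular points}

\begin{lemma}\label{LIso}
The set $\Sigma$ has no isolated point.
\end{lemma}

\begin{proof}
Suppose that $U$ is a bounded open interval with $U\cap\Sigma=\{z\}$. By Lemma
\ref{LLoc}, $U'=U\setminus\{z\}$ is a uniqueness set. Let $h\ge0$ be continuous with
compact support in $U'$. For a solution starting from $y\in\R$, put
\[
v(y)=\E\int_0^{\tau_{U'}}h(X_t)\,dt,\qquad w(y)=\Prob(X_{\tau_{U'}}\ne z).
\]
These functions do not depend on the solution. By item 4) of Proposition \ref{PS},
they are Borel and harmonic in a punctured neighborhood of $z$. They vanish at
$z$. The identity $y-z=\E(X_{\tau_{U'}}-z)$ gives $w(y)\ge c_0|y-z|$ on $U$. Let
$\lambda$ be given by Proposition \ref{PR}.

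Take any solution starting from $x\in U$. For small $r$, conditioning at the times
$\theta_k$ gives
\[
\mu_x(h)=v(x)+\pi_r^z(v),\qquad 1=w(x)+\pi_r^z(w).
\]
We let $r\to0$. By Lemma \ref{LExc} and Proposition \ref{PR},
\[
\mu_x(h)=v(x)+\lambda\,(1-w(x)),
\]
which does not depend on the solution. Since $\mu_x(\{z\})=0$, Lemma \ref{LLoc} shows
that $U$ is a uniqueness set. This contradicts $z\in\Sigma$.
\end{proof}

\begin{lemma}\label{LUn}
Let $a<b$ be points of $\Sigma$. Suppose that, for every $y\in[a,b]$, no point of
$\Sigma\cap[a,b]$ lies strictly between $y$ and $\psi(y)$. Then $U=(a,b)$ is a
uniqueness set.
\end{lemma}

\begin{proof}
Take a solution starting from $x\in U$ and put $\tau=\tau_U$. During $[0,\tau]$, it
cannot pass a point of $\Sigma\cap[a,b]$ without visiting it. In particular
$X_\tau\in\{a,b\}$, and the law of $X_\tau$ is determined by $\E X_\tau=x$.

Let $I$ be a component of $U\setminus\Sigma$. It is a uniqueness set by Lemma
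\ref{LLoc}. Let $h\ge0$ be continuous with compact support in $I$. For a solution
starting from $y$, put $v(y)=\E\int_0^{\tau_I}h(X_t)\,dt$, so that $v=0$ off $I$.

Let $z$ be an endpoint of $I$ lying in $U$. Since jumps from $U$ do not cross $z$,
both $v$ and $|\cdot-z|$ are harmonic in a punctured neighborhood of $z$. Let
$\lambda_z$ be the number that Proposition \ref{PR} associates with them.

Apart from a possible initial one, each sojourn of $X$ in $I$ before $\tau$ begins
at such an endpoint $z$. For small $r$, a sojourn which meets the support of $h$
contains exactly one of the times $\theta_k$, $k\ge1$, attached to the endpoints.
It does not meet the support of $h$ before that time. Therefore
\[
\mu_x(h)=v(x)+\sum_{z\in\partial I\cap U}\pi_r^z(v).
\]
Letting $r\to0$ and using the equality case of \eqref{ETan}, we get
\[
\mu_x(h)=v(x)+\sum_{z\in\partial I\cap U}\lambda_z\big(\E|X_\tau-z|-|x-z|\big).
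\]
So the restriction of $\mu_x$ to $U\setminus\Sigma$ does not depend on the solution.

Finally, $f=0$ on $\Sigma$. Hence for $\varphi\in C_c^\infty$,
\[
\frac12\int_\Sigma\varphi''\,d\mu_x
=\E\varphi(X_\tau)-\varphi(x)-\int_{U\setminus\Sigma}\ga(\varphi)\,d\mu_x .
\]
This determines $\mu_x$ on $\Sigma$, and Lemma \ref{LLoc} applies.
\end{proof}

\begin{theorem}\label{TU}
Let $f$ be locally Lipschitz, with at most countably many crossed zeros. Then for
every $x\in\R$, equation \eqref{SE} has exactly one solution in law.
\end{theorem}

\begin{proof}
By Lemma \ref{LLoc}, applied to $(-n,n)$ with $n\to\infty$, it suffices to show that
$\Sigma$ is empty. Suppose it is not. By Lemma \ref{LIso}, it is a perfect set.

Let $\Sigma_n$ be the set of $z\in\Sigma$ for which there is no $y$ with $|y-z|<1/n$
and $z$ strictly between $y$ and $\psi(y)$. Each $\Sigma_n$ is closed, and
$\Sigma\setminus\bigcup_n\Sigma_n$ is countable by assumption. Singletons are
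nowhere dense in $\Sigma$. By Baire's theorem there are $n$ and an open interval
$J$, of length less than $1/n$, such that $\emptyset\ne\Sigma\cap J\subset\Sigma_n$.

Choose $a<z<b$ in $\Sigma\cap J$. By Lemma \ref{LUn}, $(a,b)$ is a uniqueness set.
Hence $z$ is regular, a contradiction.
\end{proof}

\subsection{Application: complete markets with jumps}

\begin{corollary}\label{CU}
Let $f$ be locally Lipschitz and suppose that one of the following holds.
\begin{enumerate}[label=\roman*)]
\item $f$ has a left and a right derivative at every point. This is the case if
$f$ is $C^1$, piecewise $C^1$, or a difference of convex functions.
\item $f$ has at most countably many zeros.
\item $x\mapsto x+f(x)$ is nondecreasing.
\end{enumerate}
Then the solution of \eqref{SE} is unique in law, it is strong Markov, and its law
depends continuously on $x$. Every square integrable functional of $X$ is the sum
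of a constant and a stochastic integral with respect to $X$.
\end{corollary}

\begin{proof}
If $z$ is crossed, there are $x_n\to z$ with $f(x_n)/(x_n-z)<-1$. Under iii) this
is impossible. Under i), one of the one-sided derivatives at $z$ is nonzero, so $z$
is an endpoint of one of the countably many components of $\{f\neq0\}$. Thus
Theorem \ref{TU} applies in all three cases. The Markov and continuity properties
follow from Proposition \ref{PS}.

Let $P$ be the law of the solution. Any martingale law $Q\ll P$ also satisfies
\eqref{SE}, so $Q=P$. Hence $P$ is extremal among the martingale laws starting from
$x$. By the theorem of Jacod and Yor \cite{JY}, this is equivalent to the
representation property.
\end{proof}

\begin{remark}\label{RHolder}
In Theorem \ref{TU}, H\"older continuity cannot replace the Lipschitz condition.
Take $f(x)=-\operatorname{sign}(x)|x|^\gamma$ with $0<\gamma<1$. From
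$x\in(0,\varepsilon)$, a solution drifts to $\varepsilon$ without jumping with
probability at least $\exp(-\varepsilon^{1-\gamma}/(1-\gamma))$. Letting
$x\downarrow0$ along a sequence gives a solution which leaves $0$ to the right. Its
mirror image is another solution. This is the analogue of Peano's example for
ordinary differential equations, and we claim no novelty for it.
\end{remark}

\section{Explicit solution of the deterministic problem and a Lipschitz
counterexample}\label{S4}

\subsection{General considerations}

\begin{definition}
A function $g:\R\to[0,\infty)$ is {\bf simple} if the following conditions hold.
\begin{enumerate}[label=\roman*)]
\item $g$ is continuous, piecewise linear and compactly supported.
\item $\{g>0\}$ is a nonempty finite union of intervals with disjoint closures,
called {\bf humps}.
\item $g'(a+)=1$ and $g'(b-)<-1$ for each hump $(a,b)$.
\end{enumerate}
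\end{definition}

Following \eqref{MV}, we attach to a simple function $g$ an increasing Markov
chain. Let $b^*$ be the right end of the last hump.
\begin{itemize}
\item From $x$ with $g(x)>0$, the chain moves to a uniform point of $[x,x+g(x)]$.
\item From $x<b^*$ with $g(x)=0$, it enters the next hump $(a,b)$, where $a\ge x$,
with a law $\varpi_a$ defined as follows. Let $[a,a+2\ell]$ be the maximal interval
on which $g(t)=t-a$. Then $\varpi_a$ is the weak limit, as $t\downarrow a$, of the law
of the first position beyond $a+\ell$ of the chain started at $t$.
\item The chain stops when it reaches $[b^*,\infty)$. Its final position is denoted
by $\xi$.
\end{itemize}
Near $a$, the logarithm of the distance to $a$ is a random walk whose steps have a
density on $[0,\log2]$. So $\varpi_a$ exists, by the convergence of the overshoot of
a nonlattice renewal process with finite mean \cite[Chapter XI]{Fe}. It is carried
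by $[a+\ell,a+2\ell]$.

The chain stops after finitely many steps. Indeed, if it stayed in a hump $(a,b)$
it would converge to $b$, whereas near $b$ each step passes $b$ with a fixed
positive probability.

\begin{proposition}\label{PD}
Let $g$ be simple. Let $q:\R\to[0,1]$ be smooth, equal to $1$ on a neighborhood of
$(-\infty,b^*]$ and to $0$ near $+\infty$. Put
\[
p(x)=\E_x\,q(\xi),\qquad u(x)=\int_0^xp(y)\,dy,\qquad h=-q'/2 ,
\]
where $\E_x$ refers to the chain started at $x$. Then every solution of \eqref{SE}
with coefficient $g$ satisfies
\begin{equation}\label{EDyn}
\E u(X_t)+\E\int_0^th(X_s)\,ds=u(x),\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
On $\{g>0\}$ the Markov property gives $p(x)=\int_0^1p(x+\theta g(x))\,d\theta$. This
is \eqref{MV}, since $h=0$ there, and it implies that $p$ is continuous on
$\{g>0\}$. The function $p$ equals $q$ on $[b^*,\infty)$, and it is constant on every
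other component of $\{g=0\}$.

Let $(a,b)$ be a hump. As $x\downarrow a$, $p(x)$ tends to $\varpi_a(p)=p(a)$. If $x<b$
is close to $b$, the chain leaves the hump at a point close to $b$, so that
$p(x)=p(b)$. Hence $p$ is continuous on $\R$ and $u\in C^1$. By \eqref{Ea},
$\ga(u)=-h$ outside the finite set $Z$ of endpoints of humps.

Put $N=u(X)+\int_0^\cdot h(X_s)\,ds$. On the humps, $X$ has locally finite variation
and $u$ is $C^1$. In the interior of $\{g=0\}$, $X$ is Brownian and $u$ is smooth.
Moreover $u$ is Lipschitz. By It\^o's formula and localization, $N$ is a martingale
between any stopping time and the next visit of $X$ to $Z$.

For $z\in Z$ and small $r$, consider the intervals $[\sigma_k,\theta_k]$ of Section
\ref{SExc}. They are disjoint as $k$ and $z$ vary, they contain all the visits to
$Z$, and $h(X)=0$ on them. Since $u$ is differentiable at $z$,
\[
|u(y)-u(z)-p(z)(y-z)|\le\varepsilon(r)|y-z|\quad\text{for }|y-z|\le Kr,
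\]
with $\varepsilon(r)\to0$. The linear term contributes nothing in expectation, and
$|X-z|$ is a submartingale. Therefore
\[
|\E N_t-N_0|\le\varepsilon(r)\sum_{z\in Z}\sum_{k\ge1}
\E\big(|X_{\theta_k\wedge t}-z|-|X_{\sigma_k\wedge t}-z|\big)
\le\varepsilon(r)\sum_{z\in Z}\E|X_t-z| .
\]
We conclude by letting $r\to0$.
\end{proof}

We will also need to know that the chain seldom visits a very short interval.

\begin{lemma}\label{LThin}
Let $g$ be simple, with $g\ge\delta>0$ on $[t-\delta,t]$. Suppose that $t$ lies strictly
to the right of the initial linear piece of its hump. Then the chain started in
$[t-D,t)$ visits $[t,t+\eta]$ with probability at most $2(2D/\delta+1)\,\eta/\delta$.
\end{lemma}

\begin{proof}
The first visit is made by a uniform step from a point $x<t$ with $x+g(x)\ge t$.
Such a point satisfies $g(x)\ge\delta$, whether $x\ge t-\delta$ or not. A step from
such a point lands in $[t,t+\eta]$ with probability at most $\eta/\delta$. It advances
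by at least $\delta/2$ with probability at least $1/2$. So the expected number of
these steps is at most $2(2D/\delta+1)$.
\end{proof}

\subsection{A self-similar coefficient}

Fix $M\ge10^4$. We put $s=M^{-6}$ and, for $2\le n\le6$,
\[
H_n=M^n/2,\qquad T_n=[3M^{n-1},H_n].
\]
If $0\le x\le3M^{n-1}$, a uniform point of $[x,x+H_n]$ falls in $T_n$ with
probability $1-6/M$. The intervals $T_5$ and $T_6$ will encode the bits $0$ and $1$.

\begin{definition}
Let $i\in\{0,1\}$. A simple function $g$ is of {\bf type $i$} if its support is
contained in $(0,2M^4)$, $g\le H_6$, and $\Prob_0(\xi\in T_{5+i})\ge0.99$.
\end{definition}

Both types exist. Let $g_i$ vanish off $(1,5)$ and interpolate linearly the values
\[
0,\ 1,\ 1,\ H_{5+i},\ H_{5+i},\ 0\qquad\text{at the points}\qquad 1,\ 2,\ 3,\ 3+\eta,\ 4,\ 5 .
\]
The first position of the chain beyond $3$ lies in $[3,4]$. By Lemma \ref{LThin}, it
lies in $[3+\eta,4]$ with probability tending to $1$ as $\eta\to0$. So $g_i$ is of
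type $i$ for small $\eta$, and we fix such functions $g_0,g_1$.

We now place four small copies of a function $g$ at the points $M^j$, $1\le j\le4$.
Each copy is followed by a hump which reads its output $i$ and sends the chain to
$T_{n(j,i)}$, according to the table
\[
\begin{array}{c|cccc}
j&1&2&3&4\\\hline
n(j,0)&3&3&5&5\\
n(j,1)&2&6&4&6
\end{array}
\]
For $n\le4$, landing in $T_n$ leads to the $n$-th copy. The table thus evaluates the
formula $(i_1\wedge i_2)\vee(i_3\wedge i_4)$. In column $j$, one entry equals $j+1$.
The other one is larger; we denote it by $m_j=n(j,\iota_j)$.

The humps $r_j$ are defined as follows. Start from a simple function with the
single hump $(2M^{-2},1)$, bounded by $H_{j+1}$ and equal to $H_{j+1}$ on
$[\frac52M^{-2},\frac34]$. This plateau contains the disjoint intervals
\[
sT_5=[3M^{-2},\tfrac12M^{-1}],\qquad sT_6=[3M^{-1},\tfrac12].
\]
Raise the function to the height $H_{m_j}$ on $sT_{5+\iota_j}$. Interpolate linearly
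on the two adjacent intervals of length $\eta\le M^{-2}/4$, which we call
{\bf ramps}. The result is $r_j$. It satisfies
\begin{equation}\label{ERout}
r_j=H_{n(j,i)}\quad\text{on }sT_{5+i},\qquad i=0,1 .
\end{equation}
We choose $\eta$ so small that the bound of Lemma \ref{LThin}, with $D=1$ and
$\delta=M^{-2}/4$, is at most $2\cdot10^{-4}$.

For a continuous function $g$ supported in $[0,2M^4]$, we set
\begin{equation}\label{EPhi}
\Phi(g)(x)=\sum_{j=1}^4\Big[s\,g\Big(\frac{x-M^j}{s}\Big)+r_j(x-M^j)\Big].
\end{equation}

\begin{lemma}\label{LAmp}
If $g$ is of type $i$, so is $\Phi(g)$.
\end{lemma}

\begin{proof}
The eight terms in \eqref{EPhi} have disjoint supports. So $\Phi(g)$ is simple,
bounded by $H_6$, and supported in $[M,M^4+1]$. Consider its chain, started at $0$.

We say that {\it stage $j$} begins when the chain is in the component of
$\{\Phi(g)=0\}$ containing $M^j$. It ends when the chain reaches $[M^j+1,\infty)$.
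Stage $1$ begins at once, and for $n\le4$ a landing in $T_n$ begins stage $n$. The
rules defining the chain commute with translations and dilations. So during stage
$j$ the chain first passes the right end of the $j$-th copy of $g$ at a point
distributed as $M^j+s\xi$, where $\xi$ is the final position of the chain of $g$
started at $0$.

Stage $j$ {\it succeeds} if that point belongs to $M^j+sT_{5+i}$ and the next step
lands in $T_{n(j,i)}$. Otherwise it {\it fails}. By \eqref{ERout}, given the past at
the beginning of the stage, the probability of failure is at most
$1-0.99(1-6/M)\le0.02$.

An {\it accident} occurs at stage $j$ if the chain visits one of its two ramps, or if
its first step from the raised interval misses $T_{m_j}$. By Lemma \ref{LThin}, this
has conditional probability at most $4\cdot10^{-4}+6/M\le10^{-3}$.

Consider a stage without accident. If the chain visits the raised interval, the
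stage ends in $T_{m_j}$. If it does not, the last step starts from a point where
$\Phi(g)\le H_{j+1}$, and so it ends in $[M^j+1,M^{j+1})$. For $j\le3$ this begins
stage $j+1$. Thus, for $j\le3$, even a failed stage follows one of the two entries of
column $j$, provided that there is no accident.

Suppose that there is no accident and at most one failure.
\begin{itemize}
\item Let $i=0$. Without failure the route is $1,3,T_5$. A failure at stage $1$ can
only change it into $1,2,3,T_5$, and a failure at stage $3$ into $1,3,4,T_5$.
\item Let $i=1$. Without failure the route is $1,2,T_6$. A failure at stage $1$ can
only change it into $1,3,4,T_6$, and a failure at stage $2$ into $1,2,3,4,T_6$.
\end{itemize}
In all cases the chain stops in $T_{5+i}$. The probability of an accident or of two
failures is at most $4\cdot10^{-3}+\binom42(0.02)^2<0.01$.
\end{proof}

\subsection{Failure of uniqueness}

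\begin{theorem}\label{TN}
There is a Lipschitz function $f\ge0$ with compact support such that, for every
$x\in\R$, equation \eqref{SE} has two solutions with different laws. It also has a
solution without the predictable representation property.
\end{theorem}

\begin{proof}
On the continuous functions supported in $[0,2M^4]$, we have
$\|\Phi(g)-\Phi(\bar g)\|_\infty\le s\|g-\bar g\|_\infty$. Let $f$ be the fixed point of
$\Phi$. The function $\Phi^n(0)$ is a sum of nonnegative functions with disjoint
supports, each of the form $s^kr_j((\cdot-c)/s^k)$. Its Lipschitz constant is
therefore at most the largest of those of $r_1,\dots,r_4$. Hence
$f=\lim_n\Phi^n(0)$ is nonnegative and Lipschitz.

For $i=0,1$, put $f_n^i=\Phi^n(g_i)$. Both sequences converge uniformly to $f$, and
$f_n^i$ is of type $i$ by Lemma \ref{LAmp}. Let $P_n^i$ be a solution with coefficient
$f_n^i$ starting from $x$.

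Fix a smooth $q:\R\to[0,1]$ equal to $1$ on $(-\infty,M^5]$ and to $0$ on
$[2M^5,\infty)$, and put $h=-q'/2$. Then $q=1$ on $T_5$ and $q=0$ on $T_6$. Let
$p_n^i,u_n^i$ be the functions of Proposition \ref{PD} for $f_n^i$. We have
\[
p_n^0(0)\ge0.99,\qquad p_n^1(0)\le0.01 .
\]
The function $p_n^i$ takes values in $[0,1]$, is constant on $(-\infty,0]$ and
vanishes on $[2M^5,\infty)$. So, with $y^-=\max(-y,0)$,
\[
0\le u_n^i(y)+p_n^i(0)\,y^-\le2M^5,\qquad y\in\R .
\]
Then \eqref{EDyn} gives, for every $t$,
\begin{equation}\label{EKey}
\Big|\,p_n^i(0)\,\E^{P_n^i}X_t^--\E^{P_n^i}\int_0^th(X_r)\,dr\Big|\le2M^5+|x| .
\end{equation}

By Proposition \ref{PS}, along a subsequence $P_n^i$ converges to a solution $P^i$
with coefficient $f$, and $p_n^i(0)$ converges. Inequality \eqref{EKey} passes to the
limit, because $P^i$ has no fixed time of discontinuity and
$\E^{P_n^i}X_t^2=x^2+t$.

Suppose that $P^0=P^1$. Subtracting the two limiting inequalities gives
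\[
0.98\,\E X_t^-\le2(2M^5+|x|),\qquad t\ge0 .
\]
Then the martingale $X$ is bounded in $L^1$, so its paths are a.s.\ bounded on
$[0,\infty)$. This is impossible, since $X$ leaves every bounded interval. Hence
$P^0\neq P^1$.

Finally, $(P^0+P^1)/2$ is a solution by item 2) of Proposition \ref{PS}. It is not
extremal, so by \cite{JY} it does not have the representation property.
\end{proof}

\begin{remark}\
\begin{enumerate}[label=\arabic*)]
\item A crossed zero belongs to the boundary of $\{f=0\}$. For the function above,
this boundary consists of countably many endpoints of humps and of the
self-similar Cantor set generated by the four maps $x\mapsto M^j+sx$. Its Hausdorff
dimension is $\log4/(6\log M)$, which tends to $0$ as $M\to\infty$. So, for any
$\varepsilon>0$, countability in Theorem \ref{TU} cannot be weakened to having
dimension less than $\varepsilon$.
\item Each equation with coefficient $f_n^i$ is well-posed, by Corollary \ref{CU}.
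We thus have two sequences of complete markets whose coefficients have the same
uniform limit and whose laws have no common limit point.
\end{enumerate}
\end{remark}

\appendix
\section{Proof of Proposition \ref{PH}}\label{SA}

In this appendix, $f$ is $\Lambda$-Lipschitz on the intervals considered,
$\Lambda\ge1$ and $K=\Lambda+1$. The letter $c$ denotes positive constants which depend
only on $\Lambda$ and may change from line to line. We say that $u$ is
{\it positive harmonic around} a compact interval $J$ if it is harmonic in a
neighborhood of $J$ and nonnegative on $J\cup\psi(J)$.

\begin{lemma}\label{LA1}
Let $|f(y)|\ge\ell>0$, and let $u$ be positive harmonic around
$[y-\ell/(2\Lambda),y+\ell/(2\Lambda)]$. Then $u\ge e^{-1}u(y)$ on one of the two
halves of this interval.
\end{lemma}

\begin{proof}
On this interval $|f|\ge\ell/2$. On one half the drift points towards $y$, and $X$
reaches $y$ without jumping with probability at least $e^{-1/\Lambda}$.
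\end{proof}

\begin{lemma}\label{LA2}
Let $a<x<y$, $d=y-a$ and $0<\ell\le d$. Suppose that $\psi(a)\le y$ and that $u$ is
positive harmonic around $[a,y+\ell]$. Then
\[
u(x)\ge c\,\frac{x-a}{d}\Big(\frac\ell d\Big)^2\inf_{[y,y+\ell]}u .
\]
\end{lemma}

\begin{proof}
Let $m$ be the infimum, and let $F=\{t\in[a,y]:\psi(t)\ge y+\ell\}$. Stop a solution
starting from $x$ at its exit time $\sigma$ from $(a,y)\setminus F$. On $[0,\sigma]$,
$y+\ell-X$ is a nonnegative martingale. Hence
\[
\Prob(X_\sigma\le a)\le\frac{y+\ell-x}{y+\ell-a},
\]
and $X_\sigma\in F\cup[y,y+\ell]$ with probability at least $(x-a)/(2d)$. It remains to
prove that $u(t)\ge c(\ell/d)^2m$ for $t\in F$.

Since $\psi(a)\le y$, there is a largest $t_0\in[a,t]$ with $\psi(t_0)=y+\ell/2$. For
$t'\in[t_0,t]$ we have $f(t')\ge y+\ell/2-t'>0$. So a solution starting from $t$
drifts to the left. It reaches $t'$ without jumping with probability
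\[
\exp\Big(-\int_{t'}^t\frac{dr}{f(r)}\Big)\ge\frac{y+\ell/2-t}{y+\ell/2-t'}\ge\frac{\ell}{3d}.
\]
The map $\psi$ is $K$-Lipschitz. Hence $J=[t_0,t_0+\ell/(2K)]$ is contained in
$[t_0,t]$, and $\psi(J)\subset[y,y+\ell]$. In particular $f\le2d$ on $J$. The first
jump therefore takes place from $J$ with probability at least
$\frac{\ell}{3d}\cdot\frac1{2d}\cdot\frac{\ell}{2K}$. We conclude by stopping at the
first jump or on arrival at $t_0$.
\end{proof}

\begin{lemma}\label{LA3}
There are $C_1\ge1$ and $c_1\in(0,1)$, depending only on $\Lambda$, with the following
property. If $|f(x_0)|\le\ell$ and $u$ is harmonic in $B(x_0,C_1\ell)$, then
\[
\osc_{B(x_0,\ell)}u\le(1-c_1)\osc_{B(x_0,C_1\ell)}u .
\]
\end{lemma}

\begin{proof}
By translation and Brownian scaling we may take $x_0=0$ and $\ell=1$. Then
$|\psi(t)|\le1+K|t|$. Put $R=1+3K$, and choose $C_1$ so that $B(0,C_1)$ contains
$[-R,20]$ and its image under $\psi$.

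It suffices to find a point $y^*\in[-R,20]$, depending only on $f$, such that
\begin{equation}\label{ECommon}
u(x)\ge c\,u(y^*),\qquad|x|\le1,
\end{equation}
for every $u$ which is nonnegative and harmonic in $B(0,C_1)$. Indeed, we then apply
\eqref{ECommon} to $u-\inf u$ and to $\sup u-u$, the extrema being taken on
$B(0,C_1)$, and add the two results.

{\it Case 1: $f>0$ on $[-R,-2]$.} From $|x|\le1$, a solution leaves $(-3,3)$ at a point
of $[-R,R]$. By the martingale property, this point is in $[-R,-3]$ with probability
at least $2/(R+3)$. From a point of $(-R,-3]$, a solution leaves $(-R,-2)$ either
exactly at $-R$ or in $[-2,\infty)$, since its jumps are upward. By the martingale
property, the first case has probability at least $1/(R-2)$. So \eqref{ECommon}
holds with $y^*=-R$.

{\it Case 2: $f(a)\le0$ for some $a\in[-R,-2]$.} Lemma \ref{LA2}, with this point
$a$, gives
\begin{equation}\label{EJ}
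u(x)\ge c\inf_Ju,\qquad|x|\le1,
\end{equation}
for every closed interval $J\subset[2,20]$ with $1/(2\Lambda)\le|J|\le1$. Let $y^*$
maximize $|f(y)|-|y-11|/2$ on $[3,19]$, and put $\delta=|f(y^*)|$. If $\delta\ge1$, then
\eqref{ECommon} follows from \eqref{EJ} and Lemma \ref{LA1} with $\ell=1$.

Suppose that $\delta<1$. By maximality, $|y^*-11|\le2\delta<2$ and
\begin{equation}\label{ECone}
|f(t)|\le\delta+|t-y^*|/2,\qquad t\in[3,19].
\end{equation}
We use \eqref{EJ} with $J=[y^*-5,y^*-4]$. By \eqref{ECone}, $\psi\le y^*-\delta$ on
$[y^*-6,y^*-4\delta]$. For a solution starting in $J$, the process $y^*-X$ is thus a
nonnegative martingale up to the exit time from $(y^*-6,y^*-4\delta)$. With
probability at least $1/6$, the exit point belongs to $J'=[y^*-4\delta,y^*-\delta]$.
Hence $\inf_Ju\ge\frac16\inf_{J'}u$. If $\delta=0$, this proves \eqref{ECommon}.

If $\delta>0$, Lemma \ref{LA1} provides an interval $J''$ of length
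$\delta/(2\Lambda)$, with endpoint $y^*$, on which $u\ge e^{-1}u(y^*)$. By
\eqref{ECone}, $\psi(y^*-5\delta)\le y^*-3\delta/2$. So Lemma \ref{LA2} applies with
$a=y^*-5\delta$ and gives $\inf_{J'}u\ge c\inf_{J''}u$. Again \eqref{ECommon} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PH}]
By scaling and reflection we take $r=1$ and consider the positive side. Let
$C>3K^3$, so that $u$ is positive harmonic around every compact subinterval of
$(0,3K^2]$. Put
\[
I=(K,3K^2),\qquad\varrho(y)=\operatorname{dist}(y,\R\setminus I),\qquad
S=\sup_I\varrho^2u<\infty .
\]
We may assume that $S>0$. Fix $\theta\in(0,1/2)$ such that
$(1-c_1)(1-\theta)^{-3}\le1-c_1/2$. Choose $y\in I$ with
$\varrho(y)^2u(y)\ge(1-\theta)S$, and set $\ell=\theta\varrho(y)/C_1$. Then
\[
0\le u\le(1-\theta)^{-3}u(y)\quad\text{on }B(y,C_1\ell).
\]
If $|f(y)|\le\ell$, Lemma \ref{LA3} gives $u\ge\frac{c_1}2u(y)$ on $B(y,\ell)$. If
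$|f(y)|>\ell$, Lemma \ref{LA1} applies. In both cases $u\ge c\,u(y)$ on a closed
subinterval of $I$ of length $\ell/(2\Lambda)$.

We apply Lemma \ref{LA2} to this subinterval with $a=1/2$. This is allowed, because
$\psi(1/2)\le K/2$. For $x\in[1,K]$ we obtain
\[
u(x)\ge c\,\ell^2u(y)\ge c\,S .
\]
Since $\varrho\ge1$ on $[2K,2K^2]$, we have $u\le S$ there. Enlarging $C$ if necessary
completes the proof.
\end{proof}

\end{document}
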